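\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{$p$-adic interpolation of weighted Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that weighted Catalan numbers are governed by $p$-adic analytic functions of the index. For every polynomial weight this determines the form of their $2$-adic valuations, apart from a set of indices with $O(\log^*X)$ elements up to $X$. The same holds at any prime that divides a value of the weight. For odd primes we prove an analogue of the theorem of Postnikov and Sagan, in which the weighted and ordinary Catalan numbers have equal valuations exactly when the weight has a reflection symmetry. Finally, we treat the conjectures of Postnikov and of Gao and Gu on the number of Morse links. We prove that the least eventual period modulo $3^r$ is $2\cdot3^{r-3}$. We disprove two of the four valuation conjectures as stated, and we prove all four, with one constant corrected, outside sets of indices that are equally sparse.
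\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The product formula $C_n=\binom{2n}{n}/(n+1)$ lets one read off the power of a prime dividing a Catalan number from the digits of $n$. Weighted Catalan numbers rarely have a product formula. The purpose of this paper is to show that their valuations nevertheless obey a general law.

A \emph{Dyck path} of semilength $n$ goes from $(0,0)$ to $(2n,0)$ by steps $(1,\pm1)$ without passing below the axis. Given a function $b$ on $\Z_{\geq0}$, let $\wt_b(P)$ be the product of $b(h)$ over the up steps of $P$, where $h$ is the height at which the step starts.

\begin{definition}
The \emph{weighted Catalan number} $C_n^b$ is the sum of $\wt_b(P)$ over the Dyck paths $P$ of semilength $n$. We write $F^b=\sum_{n\geq0}C_n^bz^n$.
\end{definition}

Put $(Sf)(x)=f(x+1)$ and $\Delta=S-1$. Cutting a path at its first return to the axis shows that the series $F_x=F^{S^xb}$ satisfy
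\begin{equation}\label{eq:riccati}
F_x=1+z\,b(x)F_xF_{x+1}\qquad(x\geq0).
\end{equation}
By induction on the power of $z$, no other sequence of power series does. Iterating \eqref{eq:riccati} gives the usual continued fraction for $F^b$. The weight $x+1$ counts perfect matchings, and $(x+1)^2$ gives the secant numbers \cite{GJ}. The weight $(2x+1)^2$ gives the number $L_n$ of combinatorial types of Morse links of order $n$ \cite{P}. For $n=0,\dots,7$ these numbers are
\[1,\ 1,\ 10,\ 325,\ 22150,\ 2586250,\ 461242900,\ 116651486125.\]

Let $\xi_p$ be the $p$-adic valuation, with $\xi_p(0)=\infty$, and let $s_2(n)$ be the binary digit sum of $n$. Then $\xi_2\binom{2n}{n}=s_2(n)$ and $\xi_2(C_n)=s_2(n+1)-1$. Postnikov and Sagan asked what power of two divides $C_n^b$, and gave the first answer.

\begin{theorem}[\cite{PS}]\label{thm:PS}
Suppose $b:\Z_{\geq0}\to\Z$ has $b(0)$ odd and $2^{m+1}\mid(\Delta^mb)(x)$ for all $m\geq1$ and $x\geq0$. Then $\xi_2(C_n^b)=\xi_2(C_n)$ for all $n$.
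\end{theorem}

Konvalinka \cite{K} extended this to $q$-ary trees. An \cite{An} characterized the polynomials in $\Z[x]$ for which the conclusion holds, and Gao and Gu \cite{GG} weakened the hypothesis. A further weakening that they conjectured was refuted in \cite{IP2}. These results are about recognizing when the valuation equals that of $C_n$. They do not give a formula for it in general. Nor do they reach the finer patterns that Postnikov \cite{P} observed, such as
\begin{equation}\label{eq:postnikov}
\xi_2(L_n-C_n)=s_2(n)+\xi_2(n-\alpha)+2\qquad\text{for a fixed }\alpha\in\Z_2.
\end{equation}
Gao and Gu record five conjectures on $L_n$, one on its period modulo $3^r$ and four on valuations. We quote Postnikov's conjectures in the form given in \cite{GG}. For the period, upper bounds were proved in \cite{Sh} and \cite{GG}. We know of no earlier progress on the other four.

In this paper we prove that a formula of the type \eqref{eq:postnikov} holds for every polynomial weight. The main theorem, in Section~\ref{sec:main}, expresses $C_n^b$ through $p$-adic analytic functions of $n$, up to an exponentially small error. Section~\ref{sec:odd} gives the analogue of Theorem~\ref{thm:PS} for odd primes, where the congruence conditions must be supplemented by the exact symmetry $b(x)=b(-3-x)$. Section~\ref{sec:period} determines the growth of the period modulo $p^r$ and treats the five conjectures.

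Our valuation formulas allow a set of exceptional indices, with $O(\log^*X)$ elements up to $X$, where $\log^*$ is the iterated logarithm. Exceptions do occur, and one of them refutes a conjecture of Gao and Gu. We do \emph{not} prove that \eqref{eq:postnikov} has no exceptions; see Remark~\ref{rem:open}.

Part (1) of the main theorem adapts Skolem's interpolation of linear recurrences to an infinite matrix. See \cite{RY} for recurrences with an exponentially small error, and \cite{C,M} for the description of valuations of Stirling numbers by $p$-adic zeros. Congruences were derived from continued fractions in \cite{F} and from transfer matrices in \cite{IP1}. Recently, \cite{N} studied the splitting of a sequence into an interpolable part and a null part, and \cite{NZ} found exact $3$-adic periods for a different continued fraction. Part (2) of the main theorem rests on Proposition~\ref{prop:expansion}, which appears to be new.

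\section{The main theorem}\label{sec:main}

Fix a prime $p$. We write $\Z_p\langle j\rangle$ and $\Q_p\langle j\rangle$ for the rings of power series in $j$ whose coefficients tend to $0$.

\begin{definition}
Let $f:\Z_{\geq0}\to\Q_p$.
\begin{itemize}
\item $f$ is \emph{$p$-analytic} if $\xi_p((\Delta^mf)(0))\geq\delta m-c$ for some $\delta>0$, some $c$, and all $m$.
\item $f$ is \emph{piecewise analytic} if, for some $N\geq1$, each function $j\mapsto f(a+Nj)$ with $0\leq a<N$ is given by an element of $\Q_p\langle j\rangle$.
\item $f$ is \emph{negligible} if $\xi_p(f(n))\geq\epsilon n-c$ for some $\epsilon>0$, some $c$, and all $n$.
\end{itemize}
A subset of $\Z_{\geq0}$ is \emph{thin} if, for some $\lambda>1$, it is a finite union of sets in which $n<n'$ implies $n'\geq\lambda^n$. A thin set has $O(\log^*X)$ elements up to $X$.
\end{definition}

If $(\Delta^mf)(0)\to0$, the Newton series $\sum_m(\Delta^mf)(0)\binom xm$ extends $f$ continuously to $\Z_p$. Values at negative integers always refer to this extension. By Amice's theorem \cite{Am}, the extension is locally analytic if and only if $f$ is $p$-analytic. In particular, $p$-analytic functions are piecewise analytic. Every integer-valued polynomial is $p$-analytic for every $p$, and the weights in Theorem~\ref{thm:PS} and in \cite[Theorem 2.1]{GG} are $2$-analytic.

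\begin{theorem}\label{thm:main}
Let $b:\Z_{\geq0}\to\Z_p$ be $p$-analytic.
\begin{enumerate}
\item If $p\mid b(h)$ for some $h\geq0$, then
\[C_n^b=A(n)+E(n)\]
with $A$ piecewise analytic and $E$ negligible.
\item If $b(h)\equiv b(0)\not\equiv0\pmod p$ for all $h\geq0$, then
\[C_n^b=A(n)\,C_n+B(n)\]
with $A$ piecewise analytic. Here $B$ is negligible if $p=2$ and piecewise analytic if $p$ is odd.
\end{enumerate}
\end{theorem}

For $p=2$ the two cases are exhaustive. The next theorem therefore applies to the $2$-adic valuation for every polynomial weight.

\begin{theorem}\label{thm:val}
Let $b:\Z_{\geq0}\to\Z_p$ be $p$-analytic. Suppose that either $p$ divides some $b(h)$, in which case put $D_n=1$, or $p=2$ and all $b(h)$ are odd, in which case put $D_n=C_n$. There is an $N\geq1$ such that on each residue class modulo $N$ one of the following holds.
\begin{enumerate}
\item The sequence $C_n^b$ is negligible on the class.
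\item There are $\alpha\in\Z_p$ and integers $m\geq0$ and $c$ such that
\[\xi_p(C_n^b)=\xi_p(D_n)+m\,\xi_p(n-\alpha)+c\]
for all $n$ in the class outside a thin set.
\end{enumerate}
The same is true of $C_n^b-uD_n$ for any $u\in\Q_p$.
\end{theorem}

In case (1) of Theorem~\ref{thm:main}, we split the transfer matrix of Dyck paths into an invertible part and a topologically nilpotent part. In case (2), we solve \eqref{eq:riccati} as a perturbation of the case $b=1$, using a variable in which each term of the perturbation is a polynomial of controlled degree.

\subsection{Weights with a zero modulo $p$}\label{subsec:zero}

Let $b$ be as in Theorem~\ref{thm:main}(1). Modulo $p$ its Newton series is finite, so $b$ is periodic modulo $p$, and its zeros modulo $p$ have bounded gaps.

Let $\pi=\sqrt p$. Factor $b(h)=b'(h)b''(h)$ in $\Z_p[\pi]$ so that $\pi$ divides both factors whenever $p\mid b(h)$. Let $V$ be the module of sequences in $\Z_p[\pi]$ tending to $0$, with unit vectors $e_0,e_1,\dots$. Define an operator on $V$ by
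\[Je_h=b'(h)e_{h+1}+b''(h-1)e_{h-1},\]
where the second term is omitted for $h=0$. If $\langle X\rangle$ denotes the $(0,0)$ entry of an operator $X$, then $C_n^b=\langle J^{2n}\rangle$. Modulo $\pi$, the matrix $J$ is block diagonal with blocks of bounded size.

\begin{lemma}\label{lem:split}
There is an $N\geq1$ such that $W=J^{2N}$ is idempotent modulo $\pi$. For any such $N$ there is an idempotent $\Pi\equiv W\pmod\pi$ that is a limit of integer polynomials in $J^2$. The sequences
\[A(n)=\langle J^{2n}\Pi\rangle,\qquad E(n)=\langle J^{2n}(1-\Pi)\rangle\]
take values in $\Z_p$. The first is piecewise analytic and the second is negligible.
\end{lemma}

\begin{proof}
Only finitely many matrices over $\mathbb F_p$ occur as blocks, so $N$ exists. The ring $\mathrm{End}(V)$ is $\pi$-adically complete. If $D=X^2-X$ and $X'=3X^2-2X^3$, then $X'-X=D(1-2X)$ and $X'^2-X'=D^2(4D-3)$. Iterating $X\mapsto X'$ from $W$ therefore converges to the required $\Pi$. The values of $A$ and $E$ are limits of integer combinations of the numbers $C_n^b$, so they lie in $\Z_p$.

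Both $(W-1)\Pi$ and $W(1-\Pi)$ are divisible by $\pi$. For $m\geq1$, the $m$th difference at $0$ of $j\mapsto A(a+Nj)$ is $\langle J^{2a}((W-1)\Pi)^m\rangle$, which has valuation at least $m/2$. This function is thus $p$-analytic, and $A$ is piecewise analytic. Likewise $\xi_p(E(n))\geq\frac12\lfloor n/N\rfloor$.
\end{proof}

\subsection{An expansion about the Catalan numbers}\label{subsec:expansion}

In this subsection we assume that
\begin{equation}\label{eq:beta}
b(x)=1+\beta(x),\qquad \beta(x)=\sum_{m\geq0}\beta_m\binom xm,\qquad\beta_m\in p\Z_p,\quad\beta_m\to0.
\end{equation}
A \emph{monomial} is a product $\mu=\beta_{m_1}\cdots\beta_{m_k}$ with $k\geq1$, indexed by the multiset $\{m_1,\dots,m_k\}$. Its \emph{size} is
\[|\mu|=(m_1+2)+\dots+(m_k+2).\]
Only finitely many monomials are nonzero modulo any given power of $p$, so every integer combination of monomials, finite or not, converges. The \emph{reflection} of $b$ is the weight $b^\vee(x)=b(-3-x)$.

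\begin{proposition}\label{prop:expansion}
There are $a_j,d_j\in\Z_p$ for $j\geq0$, each an integer combination of monomials of size at least $2j+2$, such that the sequences
\[M(n)=\frac{C_n}{b(-1)}+\frac12\binom{2n}{n}\sum_{j\geq0}a_j\frac{\binom nj}{\binom{2j}{j}},\qquad T(n)=\frac12\sum_{j\geq0}d_j4^{n-j}\binom nj\]
satisfy, for all $n\geq0$,
\begin{equation}\label{eq:MT}
M(n)+T(n)=C_n^b,\qquad M(n)-T(n)=\frac{b(-2)}{b(-1)}\,C_n^{b^\vee}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial solution.} Let $\mathcal P$ be the ring of polynomials in a variable $y$ whose coefficients are integer-valued polynomials in $x$. Let $S$ and $\Delta$ act on $x$. The operator $S$ preserves the total degree in $x$ and $y$, and $\Delta$ lowers it. Hence
\[K=y(1-y\Delta)^{-1}=\sum_{i\geq0}y^{i+1}\Delta^i\]
acts on $\mathcal P$ and raises the total degree by at most one. Treat the $\beta_m$ as indeterminates for the moment, and consider the equation
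\begin{equation}\label{eq:phi}
\varphi=K\big[\varphi\cdot S\varphi+\beta\,(1+\varphi)(1+S\varphi)\big],\qquad\varphi=\sum_\mu\mu\,\varphi_\mu,\quad\varphi_\mu\in\mathcal P.
\end{equation}
The coefficient of $\mu$ in the bracket involves $\varphi_\nu$ only for proper divisors $\nu$ of $\mu$. So \eqref{eq:phi} defines the $\varphi_\mu$ recursively. We claim that
\begin{equation}\label{eq:degree}
\deg\varphi_\mu\leq|\mu|-1.
\end{equation}
By induction, a term $\varphi_\nu\cdot S\varphi_{\nu'}$ with $\nu\nu'=\mu$ has degree at most $|\mu|-2$. Every other term in the bracket is $\binom xm$ times a polynomial of degree at most $|\mu|-(m+2)$, so it obeys the same bound. Applying $K$ gives \eqref{eq:degree}.

Now give the $\beta_m$ their values. For each $x\in\Z$, the series $\psi_x=1+\varphi(x)$ converges to an element of $1+p\Z_p\langle y\rangle$. Applying $1-y\Delta$ to \eqref{eq:phi} and rearranging gives
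\begin{equation}\label{eq:psi}
(1+2y)\,\psi_x=1+y+y\,b(x)\,\psi_x\psi_{x+1}\qquad(x\in\Z).
\end{equation}

\emph{Step 2: the first identity.} Put $\sigma=(1-4z)^{-1/2}$ and
\[y=\frac{\sigma-1}{2}=z+3z^2+10z^3+\cdots\in\Z[[z]].\]
This embeds $\Z_p\langle y\rangle$ in $\Z_p[[y]]=\Z_p[[z]]$. With $C=\sum C_nz^n$ and $Y=y(1+y)$, we have
\[Y=z\sigma^2,\qquad C=\frac{\sigma}{1+y},\qquad zC^2=\frac{y}{1+y},\qquad\frac\sigma y=\frac1{zC}=\frac1z-C.\]
Dividing \eqref{eq:psi} by $1+y$ shows that the series $C\psi_x$ satisfy \eqref{eq:riccati}. Hence $F^b=C\psi_0$.

Divide each polynomial $\varphi_\mu(0)\in\Z[y]$ by $1+y$, and expand the quotient in the $\Z$-basis $\{Y^j,\,yY^j\}_{j\geq0}$ of $\Z[y]$. Summing over $\mu$ gives
\[\psi_0=\gamma+(1+y)\sum_{j\geq0}(u_j+d_jy)Y^j\]
with $\gamma,u_j,d_j\in\Z_p$. By \eqref{eq:degree}, the quotient for $\mu$ has degree at most $|\mu|-2$. So $\mu$ contributes to $u_j$ and $d_j$ only if $|\mu|\geq2j+2$. With $a_j=2u_j-d_j$ we obtain
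\begin{equation}\label{eq:psi0}
\psi_0=\gamma+\frac{1+y}2\sum_j(a_j+d_j\sigma)Y^j,\qquad F^b=\gamma C+\frac12\sum_j(a_j\sigma+d_j\sigma^2)Y^j.
\end{equation}
The binomial theorem gives
\[[z^n]\,\sigma Y^j=\binom{2n}{n}\binom nj\Big/\binom{2j}j,\qquad[z^n]\,\sigma^2Y^j=4^{n-j}\binom nj.\]
This proves the first identity in \eqref{eq:MT}, once we know that $\gamma=1/b(-1)$.

\emph{Step 3: the second identity.} Let $*$ be the automorphism $y\mapsto-1-y$ of $\Z_p\langle y\rangle$. It fixes $Y$ and negates $\sigma$. Applied to \eqref{eq:psi} at the index $-x-1$, it gives
\[\sigma\psi^*_{-x-1}=y+(1+y)\,b(-x-1)\,\psi^*_{-x-1}\psi^*_{-x}.\]
Each $\psi_x^*$ lies in $1+p\Z_p\langle y\rangle$, so it is a unit of $\Z_p[[z]]$. Dividing the equation by its last term shows that the power series $G_x=C/(b(-x-1)\psi^*_{-x})$ satisfy
\[G_x=1+z\,b(-x-2)\,G_xG_{x+1}.\]
By the uniqueness of solutions of \eqref{eq:riccati}, we have $G_1=F^{b^\vee}$. Thus $1/G_0=1-zb(-2)F^{b^\vee}$, which we rewrite as
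\[\frac\sigma y\,\psi_0^*=\frac1{b(-1)z}-\frac{b(-2)}{b(-1)}F^{b^\vee}.\]
By \eqref{eq:psi0}, the left side equals
\[\frac\gamma z-\gamma C-\frac12\sum_j(a_j\sigma-d_j\sigma^2)Y^j.\]
The coefficient of $z^{-1}$ gives $\gamma=1/b(-1)$. The other coefficients give the second identity.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:split}. For part (2) we may assume $b\equiv1\pmod p$. This is automatic for $p=2$. For odd $p$, dividing $b$ by $b(0)$ divides $C_n^b$ by $b(0)^n$, and $n\mapsto b(0)^n$ is piecewise analytic.

Now \eqref{eq:beta} holds. Since $\xi_p(\beta_m)\geq\max(1,\delta m-c)$, there is an $\eta\in(0,1]$ with $\xi_p(\beta_m)\geq\eta(m+2)$ for all $m$. Every monomial then has $\xi_p(\mu)\geq\eta|\mu|$, so $a_j$ and $d_j$ have valuation at least $2\eta j$. We have $M(n)=A(n)C_n$ with
\begin{equation}\label{eq:A}
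A(n)=\frac1{b(-1)}+\frac{n+1}2\sum_{j\geq0}\frac{a_j}{\binom{2j}j}\binom nj.
\end{equation}
Because $\xi_p\binom{2j}j\leq\log_p(2j)$ for $j\geq1$, the sum in \eqref{eq:A} is a $p$-analytic function of $n$. So $A$ is piecewise analytic.

Take $B=T$. If $p$ is odd, then $4^{-n}T(n)$ is $p$-analytic, so $T$ is piecewise analytic. If $p=2$, the $j$th term of $T(n)$ has valuation at least $2\eta j+2(n-j)-1\geq2\eta n-1$, so $T$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
By Theorem~\ref{thm:main}, the sequence in question has the form $A(n)D_n+E(n)$, with $A$ piecewise analytic and $E$ negligible. On a class where $A$ vanishes identically, alternative (1) holds.

A nonzero $f\in\Q_p\langle j\rangle$ can be written near any $j_0\in\Z_p$ as $(j-j_0)^m$ times a function of constant valuation. By compactness we can therefore enlarge $N$ so that, on each remaining class, $\xi_p(A(n))=m\,\xi_p(n-\alpha)+c$ for some $m$, $\alpha$ and $c$.

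The formula in (2) then holds whenever $\xi_p(A(n)D_n)<\xi_p(E(n))$. Since $\xi_p(D_n)\leq\log_2(n+1)$, there is an $\epsilon'>0$ such that all but finitely many exceptions satisfy $\xi_p(n-\alpha)\geq\epsilon'n$. If $n<n'$ both satisfy this inequality, then $\xi_p(n'-n)\geq\epsilon'n$, so $n'\geq p^{\epsilon'n}$. Hence the exceptions form a thin set.
\end{proof}

\section{Generalization to odd primes}\label{sec:odd}

For $p=2$, the term $T(n)$ is small because of the powers of $4$. For odd $p$ it has no reason to be small, whereas $C_n$ is often divisible by a high power of $p$. This changes the nature of the answer.

\begin{theorem}\label{thm:odd}
Let $p$ be an odd prime, and suppose that $b:\Z_{\geq0}\to\Z$ satisfies
\begin{enumerate}
\item $p\nmid b(0)$,
\item $p^{\ell+1}\mid(\Delta^mb)(0)$ whenever $\ell\geq0$ and $m\geq p^\ell$.
\end{enumerate}
Then $\xi_p(C_n^b)=\xi_p(C_n)$ for all $n$ if and only if
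\[b(x)=b(-3-x)\qquad\text{for all }x\in\Z.\]
If this symmetry fails, then $\xi_p(C_n^b)-\xi_p(C_n)$ is unbounded below.
\end{theorem}

Condition (2) is weaker than the literal analogue $p^{m+1}\mid\Delta^mb$ of the hypothesis of Theorem~\ref{thm:PS}. It also holds for every $b\in b(0)+p\Z[x]$, since then $p\cdot m!$ divides $\Delta^mb$. For example, the weight $1+p(x+1)(x+2)$ preserves all the $p$-adic valuations of the Catalan numbers. The weight $1+p^rx$ does not, however large $r$ is.

\begin{proof}
Divide $b$ by $b(0)$. Then \eqref{eq:beta} holds with $\beta_0=0$, and condition (2) says that $m<p^{\xi_p(\beta_m)}$.

Let $\mu$ be a nonzero monomial whose factors have valuations $v_1,\dots,v_k\geq1$, and put $v=\sum v_i$. Since $p\geq3$,
\[|\mu|\leq\sum_i(p^{v_i}+1)\leq p^v+1.\]
If $\mu$ occurs in $a_j$, then $2j\leq|\mu|-2<p^v$, so $\xi_p\binom{2j}j<v$. Hence $a_j/\binom{2j}j\in p\Z_p$ for every $j$. By \eqref{eq:A}, we get $A(n)\equiv1\pmod p$, and so
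\[\xi_p(M(n))=\xi_p(C_n)\qquad\text{for all }n.\]

If $b=b^\vee$, then $b(-2)=b(-1)$, and \eqref{eq:MT} gives $T=0$. The valuations therefore agree.

Conversely, suppose $T=0$. Taking $n=0$ in \eqref{eq:MT} gives $b(-2)=b(-1)$, and then $C_n^b=C_n^{b^\vee}$ for all $n$. Now $C^b_{h+1}$ equals $b(0)\cdots b(h)$ plus a polynomial in $b(0),\dots,b(h-1)$, and the weights are nonzero. By induction $b=b^\vee$ on $\Z_{\geq0}$, and by continuity $b=b^\vee$ on $\Z$.

So if the symmetry fails, then $T(n_0)\neq0$ for some $n_0$. Since $d_j\to0$, the function $4^{-n}T(n)$ is $p$-adically continuous. Choose $p^\ell>n_0$ so large that $\xi_p(T(n))$ and $\xi_p(n+1)$ are constant on the class $n\equiv n_0\pmod{p^\ell}$. For $n=n_0+p^\ell(p^r-1)$, the addition $n+n$ has at least $r$ carries in base $p$, so $\xi_p\binom{2n}n\geq r$ by Kummer's theorem. As $r\to\infty$, we have $\xi_p(M(n))=\xi_p(C_n)\to\infty$, while $\xi_p(C_n^b)$ is eventually equal to $\xi_p(T(n_0))$.
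\end{proof}

\section{Periodicity of weighted Catalan numbers}\label{sec:period}

Gao and Gu \cite[Theorem 4.2]{GG} showed that $C_n^b$ is eventually periodic modulo $m$ exactly when $m$ divides some product $b(0)\cdots b(h)$. In Section~\ref{subsec:growth} we find how the period grows along the powers of a prime. Sections~\ref{subsec:morseperiod} and~\ref{subsec:morseval} treat the conjectures on Morse links.

\subsection{Determining the growth of the period}\label{subsec:growth}

We keep the notation of Section~\ref{subsec:zero}.

\begin{theorem}\label{thm:period}
Let $b:\Z_{\geq0}\to\Z_p$ be $p$-analytic, with $p\mid b(h)$ for some $h$. Let $\tau_r$ be the least eventual period of $C_n^b$ modulo $p^r$. Then either $\tau_r$ is bounded, or there is a rational $\lambda>0$ with $\tau_r=\lambda p^r$ for all large $r$. The second case holds if no $b(h)$ is zero and infinitely many blocks of $J$ modulo $\pi$ are not nilpotent.
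\end{theorem}

\begin{proof}
Modulo $p^r$, the sequence $A$ is purely periodic and agrees with $C_n^b$ for large $n$. So $\tau_r$ is the least period of $A$ modulo $p^r$, and $\tau_r\mid\tau_{r+1}$. Enlarge $N$ so that each $f_a(j)=A(a+Nj)$ lies in $\Q_p\langle j\rangle$. If every $f_a$ is constant, then $\tau_r\mid N$ for all $r$.

Otherwise $c=\min_{a,j}\xi_p(f_a'(j))$ is finite. By Taylor's formula,
\[\min_{a,j}\xi_p\big(f_a(j+t)-f_a(j)\big)=\xi_p(t)+c\]
whenever $\xi_p(t)$ is large. For large $r$, it follows that $Np^{r-c}$ is a period modulo $p^r$ and $Np^{r-c-1}$ is not. Hence $\mathrm{lcm}(\tau_r,N)=Np^{r-c}$, which determines the $p$-part of $\tau_r$. The rest of $\tau_r$ divides $N$ and is nondecreasing in $r$, so it is eventually constant. Thus $\tau_r=\lambda p^r$.

For the last assertion, suppose that every $f_a$ is constant, and put $X=(J^{2N}-1)\Pi$. Then $\langle J^mX\rangle=0$ for all $m$; for odd $m$ this holds by parity. Since no weight is zero, each $e_h$ is obtained from $e_0$ by applying a polynomial in $J$ over $\Q_p(\pi)$. The same is true of the coordinate functionals. As $X$ commutes with $J$, we conclude that $X=0$, so $\Pi V\subseteq\ker(J^{2N}-1)$. This kernel has rank at most $2N$, because row $h$ of $J^{2N}-1$ expresses coordinate $h+2N$ in terms of earlier ones. But $\Pi$ has infinite rank modulo $\pi$ if infinitely many blocks are not nilpotent.
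\end{proof}

\begin{corollary}
For every odd prime $p$ there is a rational $\lambda_p>0$ such that the least eventual period of $L_n$ modulo $p^r$ is $\lambda_pp^r$ for all large $r$.
\end{corollary}

\begin{proof}
Every block after the first has weights congruent to $4i^2$ for $i=1,\dots,p-1$. So the top left entry of its $2n$th power is congruent to $4^n$ times the $n$th secant number. By Kummer's congruence for the Euler numbers (see \cite{KB}), that secant number is $1$ modulo $p$ whenever $n\equiv1\pmod{p-1}$. Hence these blocks are not nilpotent.
\end{proof}

\subsection{Periodicity of Morse link numbers}\label{subsec:morseperiod}

From now on we use a few values of weighted Catalan numbers with $n\leq27$, all obtained directly from \eqref{eq:riccati}. We also use two standard facts about a series $f\in\Z_p\langle j\rangle$.
\begin{itemize}
\item If $j_1$ is a simple root of $f$ modulo $p$, then $f$ has a zero $j_0\equiv j_1\pmod p$, and $\xi_p(f(j))=\xi_p(j-j_0)$ for all $j\equiv j_1\pmod p$.
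\item If $f$ modulo $p$ has degree one, then $\xi_p(f(j)-f(j'))=\xi_p(j-j')$ for all $j,j'\in\Z_p$.
\end{itemize}
To pass from Newton series to power series, note that the coefficients of the polynomial $c\binom jm$ have valuation at least $\xi_p(c)-\xi_p(m!)$.

\begin{lemma}\label{lem:35}
For $p\in\{3,5\}$ we have $L_n=A(n)+E(n)$, where
\[\xi_3(E(n))\geq2n+2\quad\text{or}\quad\xi_5(E(n))\geq\lfloor2n/3\rfloor,\]
respectively. For every $a\geq0$, the $m$th difference at $0$ of $j\mapsto A(a+2j)$ is divisible by $p^{m+2}$. This holds for $m\geq2$ if $p=3$, and for $m\geq0$ if $p=5$.
\end{lemma}

\begin{proof}
Take $b'(h)=b''(h)=2h+1$. Then $J$ is symmetric for the standard bilinear form $(\cdot,\cdot)$, and we may use $p$ in place of $\pi$ in Lemma~\ref{lem:split}. Put $U=J^2$. In both cases we will see that $U^2$ is idempotent modulo $p$. So we can take $\Pi\equiv U^2$, which is symmetric, and $Z=(U^2-1)\Pi$ is divisible by $p$.

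Modulo $5$, the first block has characteristic polynomial $t^3$, and the others have $t^5-t$. Hence $U^2$ is idempotent, and $\Pi e_0$ and $J^3(1-\Pi)$ are divisible by $5$. The $m$th difference equals $(\Pi e_0,U^aZ^m\Pi e_0)$, so both bounds follow.

Modulo $3$, the first block has characteristic polynomial $t^2-1$, and the others have $t^3+t$. Hence $U^2$ is idempotent, and $J(1-\Pi)$ and $w=(1-\Pi)e_0$ are divisible by $3$. So $E(n)=(w,J^{2n}w)$ is divisible by $3^{2n+2}$. Next, $(U-1)e_0=3e_2$. Since $e_2$ lies in the second block, $(U+1)\Pi e_2$ is divisible by $3$. Therefore $Ze_0=3(U+1)\Pi e_2$ is divisible by $9$. For $m\geq2$, the $m$th difference equals $(Ze_0,U^aZ^{m-2}Ze_0)$, which is divisible by $3^{m+2}$.
\end{proof}

\begin{lemma}\label{lem:fg}
For $p=3$, the functions
\[f(j)=\frac{A(2+2j)-10}{27},\qquad g(j)=\frac{A(3+2j)-1}{81}\]
lie in $\Z_3\langle j\rangle$. As power series, $f\equiv j$ and $g\equiv-(j-1)(j+1)^2\pmod3$. Moreover, $\xi_3(g(j))=2$ whenever $j\equiv2\pmod3$.
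\end{lemma}

\begin{proof}
We have $L_2=10$ and $L_4=10+27\cdot820$. By Lemma~\ref{lem:35}, the first two Newton coefficients of $f$ are $0$ and $1$ modulo $3$. For $m\geq2$, the $m$th has valuation at least $m-1>\xi_3(m!)$. This proves the claim about $f$.

For $n=3,5,7,9,11$, we have $(L_n-1)/81\equiv4,15,9,16,21\pmod{27}$. For $m\geq2$, the $m$th Newton coefficient of $g$ has valuation at least $m-2$. Hence, for all $j\in\Z_3$,
\begin{equation}\label{eq:g3}
g(j)\equiv4+11j+10\binom j2+3\binom j3+9\binom j4\pmod{27}.
\end{equation}
Since $m-2>\xi_3(m!)$ for $m\geq4$, the first four terms of \eqref{eq:g3} also give $g$ modulo $3$ as a power series. They reduce to $-(j-1)(j+1)^2$. Finally, substituting $j=2+3i$ in \eqref{eq:g3} gives $g(j)\equiv9(1+2i-i^2)\pmod{27}$, and $1+2i-i^2$ has no root modulo $3$.
\end{proof}

Postnikov conjectured that $L_n$ modulo $3^r$ is purely periodic with period $2\cdot3^{r-3}$ \cite[Conjecture 4.7]{GG}. Gao and Gu proved that the eventual period divides this number. The conjectured value is exact, but the periodicity is not pure.

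\begin{theorem}\label{thm:3period}
For every $r\geq3$, the least eventual period of $L_n$ modulo $3^r$ is $2\cdot3^{r-3}$. The sequence $(L_n)_{n\geq0}$ is not purely periodic modulo $3^r$ for any $r\geq3$, and $(L_n)_{n\geq1}$ is not purely periodic for any $r\geq7$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:35} and~\ref{lem:fg}, modulo $27$ we have $L_n\equiv10$ for even $n\geq2$ and $L_n\equiv1$ for odd $n\geq3$. So every eventual period is even, say $2t$. Replacing $n$ by $n+2t$ changes $A(n)$ by a number of valuation exactly $3+\xi_3(t)$ if $n$ is even, and at least $4+\xi_3(t)$ if $n$ is odd. Thus $2t$ is an eventual period if and only if $\xi_3(t)\geq r-3$.

For the last statement, note that $L_0=L_1=1$. However, $L_n\equiv10\pmod{27}$ for even $n\geq2$, and $\xi_3(L_n-1)=6$ for $n\equiv1\pmod6$ with $n\geq7$, by Lemma~\ref{lem:fg}.
\end{proof}

\subsection{Valuations of Morse link numbers}\label{subsec:morseval}

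Each theorem below names the indices at which its formula might fail. They form a thin set, by the last step in the proof of Theorem~\ref{thm:val}.

Gao and Gu conjectured that, for odd $n\geq3$, the valuation $\xi_3(L_n-1)$ depends only on the valuation and the last nonzero digit of $n-\alpha$, for some $\alpha\in\Z_3$ \cite[Conjecture 4.14]{GG}. We obtain this in an explicit form.

\begin{theorem}\label{thm:3val}
There is an $\alpha\in\Z_3$ with $\alpha\equiv2\pmod3$ such that, for $n\geq2$,
\[\xi_3(L_n-1)=\begin{cases}2&\text{if $n$ is even},\\6&\text{if }n\equiv1\pmod6,\\4+\xi_3(n-\alpha)&\text{if }n\equiv3,5\pmod6,\end{cases}\]
except possibly when $n$ is odd and $n\equiv\alpha\pmod{3^{2n-2}}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fg}, the series $g$ has a zero $j_0\equiv1\pmod3$, and $\xi_3(g(j))=\xi_3(j-j_0)$ for $j\not\equiv2\pmod3$. With $\alpha=3+2j_0$, the formula therefore holds for $A(n)-1$. It holds for $L_n-1$ whenever its right side is less than $2n+2$.
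\end{proof}

Postnikov conjectured that, for $n\geq4$, the valuation $\xi_5(L_n)$ is $2$ for even $n$ and $3+\xi_5(n-\alpha)$ for odd $n$, with $\alpha=\dots111111120_5$ \cite[Conjecture 4.13]{GG}. The form of this law is right, but the sixth digit of $\alpha$ is not.

\begin{theorem}\label{thm:5val}
There is a $5$-adic integer $\alpha=\dots011120_5$ such that, for $n\geq4$,
\[\xi_5(L_n)=\begin{cases}2&\text{if $n$ is even},\\3+\xi_5(n-\alpha)&\text{if $n$ is odd},\end{cases}\]
except possibly when $n\geq7$ is odd and $n\equiv\alpha\pmod{5^{\lfloor2n/3\rfloor-3}}$. Moreover, $5^9\mid L_{785}$, whereas the conjecture predicts $\xi_5(L_{785})=8$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:35}, the residue of $A(n)$ modulo $125$ is the same for all even $n$, and $L_n\equiv A(n)\pmod{125}$ for $n\geq5$. Since $\xi_5(L_4)=\xi_5(L_6)=2$, the even case follows.

Put $g(j)=A(15+2j)/125$. For $n\geq15$ we have $L_n\equiv A(n)\pmod{5^{10}}$. The table gives the first values and Newton coefficients of $g$, modulo $5^6=15625$.
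\[\begin{array}{c|rrrrrrr}
m&0&1&2&3&4&5&6\\\hline
L_{15+2m}/125&12485&15434&14928&1942&8576&10555&14104\\
(\Delta^mg)(0)&12485&2949&12170&6600&9875&11875&12500\\
(\Delta^mg)(0)\binom{385}m&12485&10365&12650&7625&11250&8125&0
\end{array}\]
The $m$th Newton coefficient has valuation at least $m-1$, which exceeds $\xi_5(m!)$ for $m\geq2$. So $g\in\Z_5\langle j\rangle$ and $g\equiv4j\pmod5$. Hence $\xi_5(g(j))=\xi_5(j-j_0)$ for some $j_0\in\Z_5$.

The Newton coefficients with $m\geq7$ vanish modulo $5^6$, and the last row of the table sums to $4\cdot5^6$. Thus $g(385)\equiv0\pmod{5^6}$. It follows that $5^9\mid L_{785}$, and that $\alpha=15+2j_0$ is congruent to $785=011120_5$ modulo $5^6$. For the conjectured constant, $785-\alpha$ would have valuation exactly $5$.

By continuity, the formula $\xi_5(A(n))=3+\xi_5(n-\alpha)$ holds for all odd $n$, including $n<15$. It passes to $L_n$ when its right side is less than $\lfloor2n/3\rfloor$. Finally, $\xi_5(L_5)=4$ as required.
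\end{proof}

Let $L_n^{(k)}$ and $\widetilde L_n^{(k)}$ be the weighted Catalan numbers for the weights $(2x+1)^{2k}$ and $(2x+5)^{2k}$. Postnikov conjectured \eqref{eq:postnikov} for all $n\geq2$, with $\alpha=\dots010111_2$. Gao and Gu conjectured that for each $k\geq1$ there are $\alpha_k\in\Z_2$ and $c_k\geq0$ with
\begin{equation}\label{eq:GG}
\xi_2(L_n^{(k)}-C_n)=s_2(n)+\xi_2(n-\alpha_k)+c_k
\end{equation}
for all $n\geq2$ \cite[Conjectures 4.11 and 4.12]{GG}. The formula that holds without exception involves the reflected weight as well.

\begin{theorem}\label{thm:2val}
Let $k\geq1$ and $c_k=\xi_2(k)+2$. There is an $\alpha_k\in\Z_2$ with the following properties.
\begin{enumerate}
\item For every $n\geq0$,
\[\xi_2\bigg(\frac{L_n^{(k)}+9^k\widetilde L_n^{(k)}}2-C_n\bigg)=s_2(n)+\xi_2(n-\alpha_k)+c_k.\]
\item Formula \eqref{eq:GG} holds for all $n\geq8$, except possibly when $n\equiv\alpha_k\pmod{2^{n+1}}$.
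\item We have $\alpha_1=\dots010111_2$, and for $k=1$ formula \eqref{eq:GG} also holds for $2\leq n\leq7$.
\end{enumerate}
For $k=2$, no choice of constants makes \eqref{eq:GG} true for all $n\geq2$.
\end{theorem}

\begin{proof}
Let $\kappa=\xi_2(k)$ and
\[b(x)=(2x+1)^{2k}=1+\sum_{i\geq1}8^i\binom ki\binom{x+1}2^i.\]
The $i$th summand has degree $2i$, and
\[\xi_2\Big(8^i\binom ki\Big)\geq\kappa+3i-\xi_2(i)\geq\kappa+\tfrac34(2i+2).\]
Hence $\xi_2(\beta_m)\geq\kappa+\frac34(m+2)$ for all $m$. By Proposition~\ref{prop:expansion},
\begin{equation}\label{eq:ajdj}
\xi_2(a_j),\ \xi_2(d_j)\geq\kappa+\tfrac32(j+1).
\end{equation}
Here $b(-1)=1$, $b(-2)=9^k$ and $b^\vee(x)=(2x+5)^{2k}$. So $M(n)=\frac12(L_n^{(k)}+9^k\widetilde L_n^{(k)})$, and
\[R_k(n):=\frac{M(n)-C_n}{4k\binom{2n}n}=\sum_{j\geq0}r_j\binom nj,\qquad r_j=\frac{a_j}{8k\binom{2j}j}.\]
Since $\xi_2\binom{2j}j=j-\xi_2(j!)$, the bound \eqref{eq:ajdj} gives
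\begin{equation}\label{eq:rj}
\xi_2(r_j)-\xi_2(j!)\geq\frac{j-3}2.
\end{equation}
This is positive for $j\geq4$, so it remains to examine $r_0,\dots,r_3$.

First let $k=1$. For $n=0,\dots,5$ we have
\[\widetilde L_n^{(1)}=1,\ 25,\ 1850,\ 236125,\ 44859350,\ 11817816250.\]
These give $R_1(n)\equiv1,14,27,36,37,26\pmod{64}$, and so
\begin{equation}\label{eq:r1}
(r_0,\dots,r_5)\equiv(1,13,0,-4,0,0)\pmod{64}\qquad(k=1).
\end{equation}

For general $k$, write $2(M(n)-C_n)=\sum_w(w^k-1)$. Here $w$ runs over $2C_n$ numbers: the weights of the Dyck paths of semilength $n$ under $(2x+1)^2$, and $9$ times their weights under $(2x+5)^2$. Each $w$ has the form $1+8X$ with $X\in\Z$, and
\[\frac{w^k-1}k\equiv(w-1)+32(k-1)X^2\pmod{512\,\Z_2}.\]
For $n=0,1,2,3$, the number of $w$ with $X$ odd is $1,0,2,4$, respectively. In each case $\sum_wX^2$ is therefore divisible by $2^{s_2(n)}$. Dividing by $8\binom{2n}n$, we find that $R_k(n)\equiv R_1(n)\pmod4$ for $n\leq3$. Thus $(r_0,r_1,r_2,r_3)\equiv(1,1,0,0)\pmod4$ for every $k$.

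Together with \eqref{eq:rj}, this shows that $R_k\in\Z_2\langle n\rangle$ and $R_k\equiv n+1\pmod2$ as a power series. So $\xi_2(R_k(n))=\xi_2(n-\alpha_k)$ for some $\alpha_k\in\Z_2$, which proves (1).

By \eqref{eq:ajdj}, we have $\xi_2(T(n))\geq\kappa+(3n+1)/2$. If $n\geq8$, then $2s_2(n)+3<n$. If also $\xi_2(n-\alpha_k)\leq n$, the right side of \eqref{eq:GG} is less than $\xi_2(T(n))$. Since $L_n^{(k)}-C_n=(M(n)-C_n)+T(n)$, this proves (2).

For $k=1$, the bound \eqref{eq:rj} shows that $64\mid r_j$ for $j\geq6$. By \eqref{eq:r1},
\[R_1(23)\equiv1+13\cdot23-4\binom{23}3=-6784\equiv0\pmod{64},\]
so $\alpha_1\equiv23=010111_2\pmod{64}$. For $n=2,\dots,7$, the valuations $\xi_2(L_n-C_n)$ are $3,6,3,5,4,9$, in agreement with \eqref{eq:GG}. This proves (3).

Finally, let $k=2$. The complement of a thin set is dense in $\Z_2$. So by (2), any constants that make \eqref{eq:GG} true for all $n\geq2$ must be our $\alpha_2$ and $c_2$. We have $L_3^{(2)}=57349$ and $\widetilde L_3^{(2)}=15568523125$, so
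\[M(3)-C_3=2^9\cdot1231494561,\qquad L_3^{(2)}-C_3=2^{13}\cdot7.\]
By (1), the right side of \eqref{eq:GG} at $n=3$ is $9$. The left side is $13$.
\end{proof}

Gao and Gu noted that they did not see the pattern \eqref{eq:GG} for other polynomial weights. Proposition~\ref{prop:expansion} identifies what is special about these weights. The condition $b(-1)=1$ makes the first term of $M(n)$ cancel against $C_n$, and what remains is $\binom{2n}{n}$ times an analytic function. In general, the law takes the form given in Theorem~\ref{thm:val}.

\begin{remark}\label{rem:open}
Two questions remain open.

First, we have not shown that the exceptional sets in Theorems~\ref{thm:3val} and~\ref{thm:5val}, or in Theorem~\ref{thm:2val} with $k=1$, are empty or even finite. An exception $n\geq8$ to \eqref{eq:postnikov} would force the binary digits of $\alpha_1$ to vanish in every position $i$ with $\log_2n<i\leq n$. Ruling this out is a problem of Diophantine approximation for the zero of a $p$-adic analytic function. It does not arise for odd-valued $2$-analytic weights with $b=b^\vee$, such as $(2x+3)^{2k}$, because then $T=0$.

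Second, Theorem~\ref{thm:main} does not cover an odd prime $p$ modulo which the weight is nonconstant and nowhere zero. We expect an expansion in that case too, with the Catalan numbers replaced by the coefficients of a periodic continued fraction.
\end{remark}

\end{document}
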